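\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{The Main Theorem}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\ltwo}{L^2_{\mathbf q}}
\newcommand{\ch}{\mathcal H}
\newcommand{\cs}{\mathcal S}
\newcommand{\car}{\mathcal R}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cp}{\mathcal P}
\newcommand{\cd}{\mathcal D}
\newcommand{\ci}{\mathcal I}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\cu}{\mathcal U}
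\newcommand{\gS}{\Sigma}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Weighted $L^2$-Betti numbers of Coxeter groups\\ in the intermediate range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the first weighted $L^2$-Betti number $b^1_\bq(\gS)$ for every Coxeter system and every positive multiparameter $\bq$. In particular, we get a closed formula for the first $L^2$-Betti number of a chamber transitive building of any type and any finite thickness. The calculation rests on a structure theorem: in degrees $\ge2$, weighted $L^2$-cohomology is induced from the maximal ``rigid'' special subgroups. This determines all the weighted Betti numbers when $\gS$ is $2$-dimensional or is a manifold of dimension $\le4$. We also answer the question of Davis, Dymara, Januszkiewicz and Okun on piecewise rationality. The function $\bq\mapsto b^k_\bq(\gS)$ is piecewise rational for all Coxeter systems if and only if $k\le1$.
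\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, $L$ its nerve and $\gS$ its Davis complex. Let $\bq=(q_s)$ be a family of positive numbers, constant on conjugate generators. Dymara \cite{dym} attached to these data the reduced weighted $L^2$-cohomology spaces $\ltwo\ch^k(\gS)$. They are Hilbert modules over the Hecke--von Neumann algebra, and their dimensions are denoted $b^k_\bq(\gS)$. If $\bq$ is the thickness vector of a chamber transitive building of type $(W,S)$, these dimensions are the $L^2$-Betti numbers of the building \cite[Theorem 13.8]{ddjo}.

Davis, Dymara, Januszkiewicz and Okun \cite{ddjo} computed $\ltwo\ch^*(\gS)$ when $\bq$ or $\bq^{-1}$ lies in the closure of the region of convergence $\car$ of the growth series $W(\mathbf t)$. The remaining parameters form the \emph{intermediate range}. It contains the buildings of small thickness and, unless $W$ is amenable, the classical case $\bq=\bone$. In \cite{ddjo} the $b^k_\bq$ are shown to be continuous in $\bq$, and it is asked whether they are piecewise rational. Here we carry out the calculation in degree $1$, with no restriction on $W$ or $\bq$, and we answer that question.

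For $B\subseteq S$, let $\car_B$ be the region of convergence of $W_B(\mathbf t)$ and let $b^k_\bq(B)$ be the weighted Betti numbers of the Davis complex $\gS_{W_B}$. Let $\gS(B)\subseteq\gS$ be the union of the translates of $\gS_{W_B}$. Call $B$ \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\bq$ lies in $\car_B$, in $\overline{\car_B}-\car_B$, or outside $\overline{\car_B}$. Call $B$ \emph{rigid} if it is supercritical and $b^1_\bq(B)=0$. Throughout, $1/W_B(\bq)$ means the value of a rational function.

\begin{mainthm}[Theorem \ref{t:main} in Section \ref{s:main}]
Let $\bq$ be arbitrary and let $\cx$ be the set of maximal rigid subsets of $S$.
\begin{enumerate}[\upshape(a)]
\item For $k\ge2$, restriction is a weak isomorphism
\[
\ltwo\ch^k(\gS)\longrightarrow\bigoplus_{X\in\cx}\ltwo\ch^k(\gS(X)).
\]
\item We have
\[
b^1_\bq(\gS)-b^0_\bq(\gS)=\sum_{X\in\cx}\frac1{W_X(\bq)}-\frac1{W(\bq)}.
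\]
\end{enumerate}
\end{mainthm}

If $S$ is not rigid, (b) expresses $b^1_\bq(\gS)$ through proper subsets. In Section \ref{s:recursion} we turn this into an explicit recursion which decides, for every $\bq$, which subsets are rigid.

For $\bq\ge\bone$, and so for all buildings, no recursion is needed. Let $L_B$ be the full subcomplex of $L$ on $B$. Call a family $\cy$ of pairwise incomparable nonspherical subsets of $S$ \emph{thin} if, for each spherical $T\subseteq S$, the complex obtained from $L_{S-T}$ by attaching a cone on $L_{Y-T}$ for each $Y\in\cy$ has no real homology in degrees $\ge2$. For example, $\{S\}$ is thin if $W$ is infinite.

\begin{Theorem}[Theorem \ref{t:max} in Section \ref{s:buildings}]
If $W$ is infinite and $\bq\ge\bone$, then
\[
b^1_\bq(\gS)=\max_{\cy\ \mathrm{thin}}\Big(\sum_{Y\in\cy}\frac1{W_Y(\bq)}-\frac1{W(\bq)}\Big).
\]
\end{Theorem}

Say that a function of $\bq$ is \emph{piecewise rational} if it is rational on each member of a finite partition of the parameter space into semialgebraic sets.

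\begin{Theorem}[Theorems \ref{t:rational} and \ref{t:failure}]
The function $\bq\mapsto b^1_\bq(\gS)$ is piecewise rational for every Coxeter system. For each $k\ge2$ there is a right-angled Coxeter system for which $\bq\mapsto b^k_\bq(\gS)$ is not piecewise rational.
\end{Theorem}

The question in \cite{ddjo} is posed for all reflection complexes $\cu(W,Z)$. In that generality piecewise rationality fails already in degree $1$ (Proposition \ref{p:example}).

When $\dim\gS\le2$, or when $\gS$ is a manifold of dimension $\le4$, our results give all the Betti numbers for all $\bq$ (Section \ref{s:low}). We do not compute the higher cohomology of a general rigid group. Also, our counterexamples use more than one parameter, so they leave open the one-parameter version of the question in degrees $\ge2$.

Earlier calculations in the intermediate range concern special families: graph products \cite{do12}, Coxeter groups with conditions on the nerve or the labels \cite{mog1,ms}, and low-dimensional manifolds \cite[Section 16]{ddjo}, \cite{mog2}. For $\bq=\bone$, Fisher, Linton and S\'anchez-Peralta \cite{fls} determined when a $2$-dimensional Coxeter group has $b^2_\bone=0$. Avramidi, Okun and Schreve \cite{aos} treated right-angled groups whose nerve is a torus or a projective plane.

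The proof of the Main Theorem uses the fact that bounded functions of finite energy form an algebra. From the left action of the Hecke algebra we obtain enough such functions to separate everything at infinity except the cosets of the rigid subgroups (Sections \ref{s:energy} and \ref{s:cone}). We cone off these cosets and cut the resulting complex along level sets. Each piece lies in a set which is acyclic in positive degrees and misses the base chamber (Section \ref{s:models}). This yields a cochain homotopy supported near the cuts. Averaging over the level makes it square summable (Section \ref{s:main}).

Several ideas come from elsewhere. Functions of finite energy are a standard tool in the $\ell^p$-cohomology of hyperbolic groups. There Bourdon and Kleiner \cite{bk} related the sets they fail to separate to parabolic subgroups of Coxeter groups, and Bourdon \cite{bou} proved vanishing in higher degrees in terms of conformal dimension. Subgroups on which $\ell^2$-cocycles become trivial were studied by Peterson and Thom \cite{pt}. The word ``rigid'' and the shape of (b) were suggested by the rank formulas of combinatorial rigidity theory \cite{cjt}.

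\section{Growth series and Hecke algebras}\label{s:prelim}

We use the notation of \cite{ddjo}. Thus $\cs$ is the poset of spherical subsets, $K=|\cs|$, and $\gS$ is the realization of the poset of spherical cosets. The \emph{volume} of $A\subseteq W$ is $\vol A=\sum_{w\in A}q_w$. For fixed $u$, the ratios $q_{uw}/q_w$ and $q_{wu}/q_w$ are bounded above and below. Write $x\le y$ if $l(y)=l(x)+l(x^{-1}y)$.

The volumes $v_n$ of the spheres in $W_B$ are submultiplicative. So $\omega_B(\bq)=\lim v_n^{1/n}$ exists and $v_n\ge\omega_B(\bq)^n$. The function $\omega_B$ is nondecreasing and homogeneous of degree $1$. The set $B$ is subcritical, critical or supercritical according as $\omega_B(\bq)$ is $<1$, $=1$ or $>1$.

We shall use the following known facts.
\begin{enumerate}[(F1)]
\item $\ltwo\ch^k(\gS(B))$ has dimension $b^k_\bq(B)$, and $\sum(-1)^kb^k_\bq(B)=1/W_B(\bq)$ \cite[Proposition 7.4 and Section 8]{ddjo}.
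\item $b^k_\bq(B)$ is continuous in $\bq$ \cite[Theorem 7.7]{ddjo}.
\item $b^0_\bq(B)\ne0$ if and only if $B$ is subcritical, and then the other Betti numbers vanish \cite{dym}, \cite[Proposition 7.5 and Theorem 8.2]{ddjo}. By (F2), all Betti numbers of a critical subset vanish.
\item Only finitely many walls are not separated from $K$ by another wall. There are finitely many \emph{cone types} $\{u\mid x\le xu\}$, and the ShortLex normal forms are a regular language \cite{bh}.
\item The walls fall into finitely many classes, each consisting of pairwise disjoint walls \cite{dj}.
\end{enumerate}

\paragraph{The Hecke action.}
The space $\bR^W$ of all formal sums $f=\sum f(w)e_w$ is a bimodule over the Hecke algebra $\bR_\bq[W]$. It contains $\ltwo=\{f\mid\sum q_wf(w)^2<\infty\}$. We have
\begin{equation}\label{e:trace}
(e_wf)(1)=(fe_w)(1)=q_wf(w^{-1}).
\end{equation}
The elements $h_s=(q_s-e_s)/(1+q_s)$ and $a_T=W_T(\bq)^{-1}\sum_{w\in W_T}e_w$, for $T\in\cs$, are self-adjoint idempotents. If $l(sw)>l(w)$, then
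\begin{equation}\label{e:hs}
(h_sf)(w)=\frac{q_s\,(f(w)-f(sw))}{1+q_s},\qquad (h_sf)(sw)=\frac{f(sw)-f(w)}{1+q_s},
\end{equation}
and similarly on the right. So the \emph{energy} $\ce(f)=\sum_s\|fh_s\|^2$ is comparable to $\sum_xq_x|\nabla f|(x)^2$, where $|\nabla f|(x)=\max_s|f(xs)-f(x)|$. Put $\Delta_B=\sum_{s\in B}h_s$.

\begin{lemma}\label{l:gap}
Let $\Delta_B$ act on $\ltwo$ from either side. If $B$ is supercritical, then $\Delta_B$ is invertible. If $B$ is subcritical, then $0$ is isolated in its spectrum, and every function of finite energy on $W_B$ lies in $\ltwo(W_B)$.
\end{lemma}

\begin{proof}
Inversion exchanges the two actions, and the right action is a direct sum of copies of the action on $\ltwo(W_B)$. So assume $B=S$. For $f\in\ltwo$ we have $\langle f\Delta_S,f\rangle=\ce(f)$.

Suppose $S$ is subcritical and choose $\gl>1$ with $\gl\bq\in\car$. The Cauchy--Schwarz inequality along a geodesic gives
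\[
|f(y)-f(1)|^2\le C\sum_{x\le y}\gl^{l(x^{-1}y)}|\nabla f|(x)^2.
\]
Multiplying by $q_y$ and summing, we get $\|f-f(1)\|^2\le C'W(\gl\bq)\ce(f)$. Both assertions follow.

Suppose $\omega=\omega_S(\bq)>1$. Let $\Pi_N$ be the set of pairs $x\le y$ with $l(x^{-1}y)\le N$. Each $y$ occurs in at most $(N+1)^m$ pairs, where $m$ is the number of classes in (F5). Indeed, the walls of one class which separate $1$ from $y$ are nested, so $x$ is determined by how many of each class separate it from $y$.

Next fix $x$, with reduced expression $s_1\cdots s_k$. Let $s*y$ be the longer of $y$ and $sy$. The Demazure product $x*y=s_1*(\cdots(s_k*y))$ satisfies $x\le x*y$. The map $y\mapsto x*y$ is at most $2^k$-to-one, increases length by at most $k$, and changes weights by a bounded factor. Applying it to the sphere of radius $N$, we find
\[
\sum_{y:\,(x,y)\in\Pi_N}q_y\ge c\,\omega^Nq_x
\]
with $c>0$ independent of $N$. This inequality depends only on the cone type of $x$, so by (F4) one $c$ serves for all $x$. For $f\in\ltwo$, we get
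\[
c\,\omega^N\|f\|^2\le\sum_{\Pi_N}2q_y\big(f(y)^2+|f(x)-f(y)|^2\big)\le2(N+1)^m\|f\|^2+C_N\,\ce(f).
\]
For large $N$ this bounds $\|f\|^2$ by a multiple of $\ce(f)$.
\end{proof}

For $B$ not critical, let $G_B$ be the operator which is $0$ on $\Ker\Delta_B$ and inverse to $\Delta_B$ on its orthogonal complement. It is a norm limit of polynomials in $\Delta_B$, and the same polynomials serve on both sides. By \eqref{e:trace}, $(G_Bf)(1)=(fG_B)(1)$ for $f\in\ltwo$.

\section{Functions of finite energy}\label{s:energy}

Let $\cd=\{f\in\bR^W\mid\ce(f)<\infty\}$. This is a left Hecke module, and $df=(fh_s)_{s\in S}$ defines a module map $\cd\to(\ltwo)^S$. Its kernel is the space $\bR$ of constants. Its image is the closed subspace of $1$-cocycles for the cellulation of $\gS$ by Coxeter cells. Hence $\ltwo\ch^1(\gS)=d\cd/\overline{d\ltwo}$. For $B\subseteq S$, put
\[
\ci_B=\sum_{s\in B}h_s\cd .
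\]
Call $B$ \emph{pinned} if it is supercritical and the constant function $1$ is not in $\ci_B$.

\begin{lemma}\label{l:pinned}
Let $f\in\cd$.
\begin{enumerate}[\upshape(i)]
\item Suppose $B$ is subcritical. Let $f'$ be the function whose value on a coset $W_By$, with $y$ its shortest element, is $W_B(\bq)^{-1}\sum_{u\in W_B}q_uf(uy)$. Then $f-f'\in\ci_B$.
\item Suppose $B$ is pinned. Then there is a unique function $f_B$, constant on each coset $wW_B$, with $f-f_B\in\ltwo$. The map $f\mapsto f_B$ commutes with the left Hecke action, and $\ci_B$ is the hyperplane $\{f\mid f_B(1)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\cd$ is a closed submodule, there is $g\in\cd$ with $dg=G_B\,df$.

(i) Put $f''=f-\Delta_Bg$. For $s\in B$ we have $h_s\,df''=0$, so $h_sf''$ is constant. Since $h_s$ is idempotent and kills constants, $h_sf''=0$. Thus $f''$ is constant on each $W_By$. The function $u\mapsto g(uy)$ differs from $g|_{W_B}$ by an element of $\ltwo(W_B)$, so it lies in $\ltwo(W_B)$ by Lemma \ref{l:gap}. By \eqref{e:hs}, $\Delta_Bg$ has weighted mean $0$ on $W_By$. Hence $f''=f'$.

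(ii) Now $f-\Delta_Bg$ is a constant. Define $f_B=f-(f\Delta_B)G_B$. This formula commutes with the left action. Since
\[
(\Delta_Bg)(1)=(g\Delta_B)(1)=(G_B(f\Delta_B))(1)=((f\Delta_B)G_B)(1),
\]
the constant is $f_B(1)$. So $f-f_B(1)\in\ci_B$. As $1\notin\ci_B$, this identifies $\ci_B$. For $s\in B$ and $w\in W$, \eqref{e:trace} gives
\[
(e_wf_Bh_s)(1)=(h_se_wf)_B(1)=0 .
\]
Thus $f_Bh_s=0$, and $f_B$ is constant on the cosets $wW_B$. It is unique because these cosets have infinite volume.
\end{proof}

\begin{lemma}\label{l:monotone}
$S$ is rigid if and only if it is pinned. If $B$ is rigid at $\bq$, then it is rigid and pinned at every $\bq'\ge\bq$.
\end{lemma}

\begin{proof}
For $S$ supercritical, $d\ltwo$ is closed by Lemma \ref{l:gap}. So $S$ is rigid if and only if $\cd=\bR+\ltwo$. This holds if $S$ is pinned, by Lemma \ref{l:pinned}(ii).

Suppose $B$ is rigid at $\bq$ and $f$ has finite $\bq'$-energy. Then $f|_{W_B}\in\bR+\ltwo(W_B)$. Form $h_sf$ using $\bq'$, where $s\in B$. By \eqref{e:hs}, its restriction lies in $\ltwo(W_B)$. Since $1\notin\ltwo(W_B)$, the set $B$ is pinned at $\bq'$. Applying this inside $W_B$ shows that $B$ is rigid at $\bq'$.
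\end{proof}

\section{The coned-off complex}\label{s:cone}

Let $\cy$ be a family of pairwise incomparable nonspherical subsets and put $\cp=\cs\cup\cy$. Let $\wh K=|\cp|$, and let $\wh\gS$ be the realization of the poset $W\cp$ of cosets $wW_B$, $B\in\cp$. It is obtained from $\gS$ by coning off each component of each $\gS(Y)$. The vertices $wW_Y$ are the \emph{apexes}, and we write $c_Y$ for the apex $W_Y$. Elements of $W$ are regarded as vertices. A vertex is either fixed by $s\in S$, or lies on the \emph{positive side} $\{l(sw)>l(w)\}$ of $s$, or lies on its \emph{negative side}.

\paragraph{Cochains.}
A simplex $\gs$ of $\wh K$, other than an apex, has a least vertex $T(\gs)\in\cs$, and its stabilizer is $W_{T(\gs)}$. A cochain $c$ on $\wh\gS$ has components $c_\gs(w)=c(w\gs)$. The Hecke algebra acts on these from the left, commuting with $\delta$. Let $\wh C^*$ be the complex of cochains which vanish at the apexes and have components in $\ltwo$. Let $\wh\ch^*$ be its reduced cohomology. We have an exact sequence of complexes of Hilbert modules
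\begin{equation}\label{e:ses}
0\to\bigoplus_{Y\in\cy}\ltwo C^{*-1}(\gS(Y))\to\wh C^*\to\ltwo C^*(\gS)\to0,
\end{equation}
and hence a weakly exact sequence in reduced cohomology.

Let $1_\gs$ be the characteristic function of $\gs$, and put $\gamma_\gs=1_\gs/W_{T(\gs)}(\bq)$. Its only nonzero component is $a_{T(\gs)}$. Below, sums over $\tau$ run over the simplices of $\wh K$ having $\gs$ as a face of codimension one. Note that $T(\tau)\subseteq T(\gs)$.

\begin{lemma}\label{l:homotopy}
Let $k\ge2$. Suppose there are cochains $\eta_\gs\in\wh C^{\dim\gs-1}$, for $\dim\gs\ge k$, such that
\begin{equation}\label{e:homotopy}
\delta\eta_\gs+\sum_\tau[\gs:\tau]\,a_{T(\gs)}\eta_\tau=\gamma_\gs .
\end{equation}
Then $\wh\ch^j=0$ for $j\ge k$.
\end{lemma}

\begin{proof}
The orthogonal projection onto the $j$-cocycles is right multiplication by a matrix over the von Neumann algebra. Applying it to finitely supported cochains, we get a dense set of cocycles $c$ whose components are bounded elements. These components act on $\wh C^*$ from the left, and $c_\gs a_{T(\gs)}=c_\gs$. So
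\[
c=\sum_\gs c_\gs\gamma_\gs=\delta\sum_\gs c_\gs\eta_\gs+\sum_\tau(\delta c)_\tau\,\eta_\tau=\delta\sum_\gs c_\gs\eta_\gs .\qedhere
\]
\end{proof}

\paragraph{Adapted families.}
For a function $\phi$ on the vertices of $\wh\gS$, let $\osc(\phi,w)$ be its oscillation on the vertices of $w\wh K$. Say that $\phi$ has finite energy if $\sum q_w\osc(\phi,w)^2<\infty$; then $\phi|_W\in\cd$. The bounded functions of finite energy form an algebra $\ca$, stable under translations and under composition with Lipschitz functions. If $\phi\in\ca$ vanishes at the vertices fixed by $s$, then its product with the characteristic function of either side of $s$ is in $\ca$. Indeed, on each chamber this product is $\phi$ or $0$.

\begin{definition}
Put $\Lambda=S\sqcup\cy$. A family $(\phi_i)_{i\in\Lambda}$ of nonnegative elements of $\ca$ is \emph{adapted} if the following hold.
\begin{enumerate}[({A}1)]
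\item $\phi_s$ is supported on the negative side of $s$. The function $\phi_Y$ is supported on the positive side of every $s\notin Y$, and it vanishes at the vertices of $K$.
\item $\phi_Y(v)\phi_{Y'}(uv)=0$ whenever $Y\ne Y'$ and $u\in W_T$ for some spherical $T\subseteq Y$.
\item The set $\{w\in W\mid\max_i\phi_i(w)<1\}$ has finite volume.
\end{enumerate}
\end{definition}

A family which is adapted at $\bq$ is also adapted at every smaller parameter.

\begin{proposition}\label{p:adapted}
Suppose no subset of $S$ is critical, and let $\cy$ be the set of maximal pinned subsets. Then an adapted family exists.
\end{proposition}

\begin{proof}
Each $f\in\cd$ extends to a function of finite energy on the vertices, by $f(wW_T)=(fa_T)(w)$ and $f(wW_Y)=f_Y(w)$. These formulas commute with the left action. So, by \eqref{e:hs}, if $f\in h_s\cd$ then the extension vanishes at the vertices fixed by $s$.

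We first construct the $\phi_Y$. If $s\notin Y$, then $h_s\cd\not\subseteq\ci_Y$ by maximality. Thus some $f\in h_s\cd$ has $f(c_Y)=1$. Multiply $\min(|f|,1)$ by the characteristic function of the positive side of $s$, and take the product over all $s\notin Y$. This gives $\psi_Y\in\ca$ with $\psi_Y(c_Y)=1$. For $Y'\ne Y$ we have $\psi_Y(c_{Y'})=0$, because some $s\notin Y$ fixes $c_{Y'}$. The functions $g_Y=\max(0,\psi_Y-\sum_{Y'\ne Y}\psi_{Y'})$ have disjoint supports. Put $\phi_Y=\prod_ug_Y\circ u$, where $u$ runs over the union of the $W_T$ with $T\subseteq Y$ spherical. Then $\phi_Y(c_Y)=1$ and (A2) holds.

We claim that there are $C>0$ and nonnegative $\phi_s\in\ca$, supported on the negative side of $s$, such that
\[
\{w\mid\phi_s(w)<1\text{ and }C\phi_Y(w)<1\text{ for all }s,Y\}
\]
has finite volume. Given this, replace $\phi_Y$ by $C\phi_Y$ and redefine it to be $0$ on $K$. The last change affects only finitely many chambers, so the resulting family is adapted.

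Suppose the claim is false. The displayed sets form a filter base. So they belong to an ultrafilter $\xi$ on $W$ which contains no set of finite volume. Write $\xi(f)$ for the limit of $f$ along $\xi$. Then $\xi(\phi_Y)=0$ for all $Y$, and $\xi(\phi)=0$ for every $\phi\in\ca$ supported on the negative side of some $s$.

Let $B$ be the set of those $s$ such that $\xi(\phi)=0$ for every $\phi\in\ca$ which vanishes at the vertices fixed by $s$. Considering $\min(|f|,1)$ for $f\in h_s\cd$, we see that
\begin{equation}\label{e:xi}
\xi(f)=0\quad\text{for all }f\in\ci_B .
\end{equation}
For $s\notin B$, some element of $\ca$ supported on the positive side of $s$ has nonzero limit. Rescaling, truncating and multiplying these, we get $\psi\in\ca$ with $0\le\psi\le1$ and $\xi(\psi)=1$, supported on the positive side of every $s\notin B$.

Suppose $B$ is subcritical. The average $\psi'$ of Lemma \ref{l:pinned}(i) has $\xi(\psi')=1$, by \eqref{e:xi}. The shortest element $y$ of a coset $W_By\ne W_B$ is on the negative side of some $s\notin B$. So $\psi(y)=0$, and $\psi'\le1-1/W_B(\bq)$ outside $W_B$. Hence $W_B\in\xi$. This is impossible, since $W_B$ has finite volume.

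Suppose $B$ is supercritical. By \eqref{e:xi} it is pinned, so $B\subseteq Y$ for some $Y\in\cy$. The hyperplanes $\ci_B\subseteq\ci_Y$ are equal. By the uniqueness in Lemma \ref{l:pinned}(ii), $(\phi_Y|_W)_Y(1)=\phi_Y(c_Y)=1$. Thus $\phi_Y|_W-1\in\ci_B$ and $\xi(\phi_Y)=1$, again a contradiction.
\end{proof}

\section{Finite models}\label{s:models}

In this section $\cy$ is any family as in Section \ref{s:cone}. We map $\wh\gS$ to finite posets, in order to keep the primitives of Section \ref{s:main} bounded.

Let $\Omega$ be the interior of the Tits cone and $\alpha_s$ the simple roots. The open convex set $\Omega$ is the disjoint union of facets $F_v$, indexed by the spherical cosets $v$. For an apex $R$, the union $\Omega_R$ of the $F_v$ with $v\subseteq R$ is open and convex.

Fix $T\in\cs$. The finitely many hyperplanes $u\{\alpha_s=0\}$, with $u\in W_T$ and $s\in S$, partition $\Omega$ into \emph{faces}. Put $F\le F'$ if $F'\subseteq\overline F$. The facets $F_{W_U}$, $U\in\cs$, are faces; we call them the \emph{base faces}. They are the faces on which no $\alpha_s$ is negative.

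If $C\subseteq\Omega$ is convex and nonempty, then the poset of faces meeting $C$ is contractible. Indeed, under the map from $C$ to this poset, the preimage of each principal lower set is nonempty, convex and open in $C$. So the map is a weak equivalence by McCord's theorem \cite{mcc}.

Declare two apexes $R,R'$ equivalent if $R=R'$, or if neither coset meets $W_T$ and $\Omega_R$, $\Omega_{R'}$ meet the same faces. Let $M_T$ be the finite poset consisting of the faces and the classes of apexes, where the class of $R$ lies above the faces meeting $\Omega_R$. There are order-preserving, $W_T$-equivariant maps $\pi_T\colon W\cp\to M_T$ and, for $T\subseteq U\in\cs$, $M_U\to M_T$. We identify $\cp$ with its image in $M_T$. Each element of $\cp$ has a single preimage under these maps.

Define subposets of $M_T$ as follows.
\begin{itemize}
\item $Q_T$ consists of all apex classes and the faces on which $\alpha_t\ge0$ for all $t\in T$.
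\item $E_s$ consists of all apex classes and the faces on which $\alpha_s<0$.
\item $E_Y$ consists of all apex classes except the $c_{Y'}$ with $Y'\ne Y$, and the non-base faces on which $\alpha_s>0$ for all $s\notin Y$.
\end{itemize}
A \emph{$T$-pattern} is a subset $\ell\subseteq W_T\times\Lambda$ which projects onto $W_T$ and contains no two elements $(u,Y)$, $(u'u,Y')$ with $Y\ne Y'$ in $\cy$ and $u'\in W_{T\cap Y}$. Put
\[
E_T(\ell)=Q_T\cap\bigcap_{(u,i)\in\ell}u^{-1}E_i .
\]

\begin{lemma}\label{l:acyclic}
Every component of $Q_T$, and of each $E_T(\ell)$, is contractible.
\end{lemma}

\begin{proof}
Let $V$ be a set of faces with convex union $C$. Adjoining an apex class to $V$ cones off the poset of faces meeting $C\cap\Omega_R$, which is contractible or empty. So $V$, with any set of apex classes adjoined, has contractible components. This applies to $Q_T$.

The poset $E_T(\ell)$ is obtained from a poset $E'\subseteq Q_T$ of the same kind by deleting the faces $F$ such that $uF$ is a base face for some $(u,Y)\in\ell$. Since $\{\alpha_t\ge0,\ t\in T\}$ is a strict fundamental domain for $W_T$, such an $F$ is itself a base face. If $(1,s)\in\ell$ for some $s\in S$, then $E'$ contains no base face and we are done.

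Otherwise $(1,Y)\in\ell$ for some $Y$. Then $c_{Y'}\notin E'$ for $Y'\ne Y$. Also $c_Y\in E'$. For if not, there would be $(u,Y')\in\ell$ with $uc_Y=c_Y$ and $Y'\ne Y$, which the definition of a pattern forbids. Every base face $F$ in $E'$ has type contained in $Y$, so $F<c_Y$. The elements of $E'$ above $F$ are base faces and $c_Y$. Thus the link of $F$ in $E'$ is a cone with vertex $c_Y$. Deleting the base faces one at a time therefore does not change the homotopy type.
\end{proof}

\paragraph{Averaging.}
Let $N_T$ be the finite-dimensional complex
\[
N_T^k=C^k(Q_T)\oplus\bigoplus_\ell C^{k-1}(E_T(\ell)),\qquad
D(x,(y_\ell))=\big(\delta x,\ (x|_{E_T(\ell)}-\delta y_\ell)\big).
\]
By Lemma \ref{l:acyclic}, $H^k(N_T)=0$ for $k\ge2$.

Suppose $T\subseteq U\in\cs$, and let $u\in W_U$ be shortest in $W_Tu$. Translation by $u$, followed by $M_U\to M_T$, maps $Q_U$ to $Q_T$. It maps $E_U(\ell)$ to $E_T(\ell^u)$, where $\ell^u=\{(v,i)\in W_T\times\Lambda\mid(vu,i)\in\ell\}$. So it induces a cochain map $u^*\colon N_T\to N_U$. Summing over these $u$, define
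\[
A_{UT}=\frac{W_T(\bq)}{W_U(\bq)}\sum_uq_u\,u^* .
\]
Shortest coset representatives factor uniquely, so $A_{VU}A_{UT}=A_{VT}$. We omit the subscripts when they are clear.

Let $J_T$ be the span of the $1_\gs$ with $\gs\subseteq\wh K$ and $T(\gs)\subseteq T$. An element of $Q_T$ comparable to a base face of type contained in $T$ lies in $\cp$. Hence $J_T$ is a subcomplex of $C^*(Q_T)$, and
\begin{equation}\label{e:J}
J_T=C^*(\wh K,\wh K^{S-T}),\qquad\text{where }\wh K^{S-T}=|\{B\in\cp\mid B\not\subseteq T\}| .
\end{equation}
No $E_T(\ell)$ contains a base face, so $J_T$ is also a subcomplex of $N_T$. By the strictness of the fundamental domain for $W_U$, the map $u^*$ kills $J_T$ unless $u=1$. So on $J_T$ the map $A_{UT}$ is the inclusion multiplied by $W_T(\bq)/W_U(\bq)$. Regarding $\gamma_\gs$ as an element of $J_{T(\gs)}$, we get
\begin{equation}\label{e:gamma}
D\gamma_\gs=\sum_\tau[\gs:\tau]A\gamma_\tau .
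\end{equation}

\begin{lemma}\label{l:models}
For $\dim\gs\ge2$ there are elements $z_\gs\in N_{T(\gs)}^{\dim\gs-1}$ such that
\begin{equation}\label{e:model}
Dz_\gs+\sum_\tau[\gs:\tau]Az_\tau=\gamma_\gs .
\end{equation}
If $H^k(J_T)=0$ for all $T$ and all $k\ge3$, then the equations with $\dim\gs\ge3$ can be solved with $z_\gs\in J_{T(\gs)}$.
\end{lemma}

\begin{proof}
Use downward induction on $\dim\gs$. The element $\gamma_\gs-\sum[\gs:\tau]Az_\tau$ is a cocycle, by \eqref{e:gamma}, the transitivity of $A$ and the identity $\sum_\tau[\gs:\tau][\tau:\rho]=0$. Hence it is a coboundary.
\end{proof}

Let $\wh\gS_T$ be the union of the chambers $w\wh K$ with $w$ shortest in $W_Tw$. It is a strict fundamental domain for $W_T$, and $\pi_T$ maps it to $Q_T$. For any cochain $c$, the cochain $a_Tc$ is $W_T$-invariant, and
\begin{equation}\label{e:average}
(a_Tc)(\zeta)=W_T(\bq)^{-1}\sum_{u\in W_T}q_u\,c(u\zeta)\qquad\text{for }\zeta\subseteq\wh\gS_T .
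\end{equation}
For $x\in C^*(Q_T)$, let $\hat x$ be the $W_T$-invariant cochain which equals $\pi_T^*x$ on $\wh\gS_T$. The map $x\mapsto\hat x$ commutes with $\delta$. By \eqref{e:average}, it carries $A_{UT}$ to $a_U$. For $T=T(\gs)$ it carries $\gamma_\gs$ to $\gamma_\gs$.

\section{Reduction to rigid subgroups}\label{s:main}

Suppose $(\phi_i)$ is an adapted family and $0<t<1$. Say that $w\in W$ is \emph{cut at $t$} unless $\{i\mid\phi_i(v)>t\}$ is the same nonempty set for all vertices $v$ of $w\wh K$. Let $p(w)$ be the measure of the set of $t$ at which $w$ is cut. Outside the set in (A3) we have $p(w)\le\sum_i\osc(\phi_i,w)$. Therefore
\begin{equation}\label{e:p}
p_T(w):=\sum_{u\in W_T}p(uw)\quad\text{defines an element of }\ltwo\text{ for each }T\in\cs .
\end{equation}

For a vertex $v$ of $\wh\gS_T$, put $\ell^t_T(v)=\{(u,i)\in W_T\times\Lambda\mid\phi_i(uv)>t\}$. If this set projects onto $W_T$, it is a $T$-pattern by (A2), and $\pi_T(v)\in E_T(\ell^t_T(v))$ by (A1). Let $Z^t_T\subseteq\wh\gS_T$ be the subcomplex of simplices on whose vertices $\ell^t_T$ is constant and is a pattern. It contains each chamber $w\wh K$ of $\wh\gS_T$ for which no element of $W_Tw$ is cut at $t$.

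\begin{proposition}\label{p:vanish}
If an adapted family exists, then $\wh\ch^k=0$ for all $k\ge2$.
\end{proposition}

\begin{proof}
Write the elements of Lemma \ref{l:models} as $z_\gs=(x_\gs,(y_{\gs,\ell}))$. Fix $t$ and put $T=T(\gs)$. Define a $W_T$-invariant cochain $\hat y_\gs$ as follows. On a simplex of $Z^t_T$ with pattern $\ell$ it equals $\pi_T^*y_{\gs,\ell}$, and on the other simplices of $\wh\gS_T$ it is $0$. Put
\[
\eta^t_\gs=\hat x_\gs-\delta\hat y_\gs+\sum_\tau[\gs:\tau]\,a_T\hat y_\tau .
\]
By the first component of \eqref{e:model}, the $\hat x_\gs$ satisfy \eqref{e:homotopy}. So do the $\eta^t_\gs$: the two terms involving $\delta\hat y_\tau$ cancel, and the double sum vanishes because $a_Ta_{T(\tau)}=a_T$.

Let $\zeta$ be a simplex of $Z^t_T$ with pattern $\ell$. If $u\in W_T$ is shortest in $W_{T(\tau)}u$, then $u\zeta$ is a simplex of $Z^t_{T(\tau)}$ with pattern $\ell^u$. By \eqref{e:average}, $\eta^t_\gs(\zeta)$ is the value at $\zeta$ of the pullback of
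\[
x_\gs-\delta y_{\gs,\ell}+\sum_\tau[\gs:\tau](Ay_\tau)_\ell .
\]
This is $0$, by the second component of \eqref{e:model}. So $\eta^t_\gs$ vanishes on $w\wh K$ unless some element of $W_Tw$ is cut at $t$.

Since the models are finite, the values of $\eta^t_\gs$ are bounded by a constant $C$ independent of $t$. Each value is a step function of $t$. Put $\eta_\gs=\int_0^1\eta^t_\gs\,dt$. These cochains satisfy \eqref{e:homotopy}, and $|\eta_\gs|\le Cp_T(w)$ on $w\wh K$. By \eqref{e:p} they lie in $\wh C^*$. Now apply Lemma \ref{l:homotopy}.
\end{proof}

By Lemma \ref{l:monotone}, the set of maximal rigid subsets at $\gl\bq$ does not depend on $\gl$ when $\gl>1$ is close to $1$. Denote it by $\cx^+$.

\begin{theorem}\label{t:main}
Let $\bq$ be arbitrary and let $\cx$ be the set of maximal rigid subsets. Then $\cy=\cx^+$ has an adapted family. For $k\ge2$, the restriction map $\ltwo\ch^k(\gS)\to\bigoplus_{X\in\cx}\ltwo\ch^k(\gS(X))$ is a weak isomorphism. Moreover,
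\begin{equation}\label{e:main}
b^1_\bq(\gS)-b^0_\bq(\gS)=\sum_{X\in\cx}\frac1{W_X(\bq)}-\frac1{W(\bq)},
\end{equation}
and the same formula holds with $\cx^+$ in place of $\cx$.
\end{theorem}

\begin{proof}
First suppose no subset is critical, and let $\cy$ be the set of maximal pinned subsets. By Propositions \ref{p:adapted} and \ref{p:vanish}, $\wh\ch^2=0$. So, by \eqref{e:ses}, restriction $\ltwo\ch^1(\gS)\to\ltwo\ch^1(\gS(Y))$ has dense image for each $Y\in\cy$. But this map is zero, since $df=d(f-f_Y)$ on $\gS(Y)$. Hence each $Y$ is rigid. As rigid sets are pinned, $\cy=\cx$. Thus $\cx$ has an adapted family in this case.

For general $\bq$, no subset is critical at $\gl\bq$ when $\gl>1$ is close to $1$. So $\cx^+$ has a family which is adapted at $\gl\bq$, and therefore at $\bq$. By Proposition \ref{p:vanish} and \eqref{e:ses}, restriction to the $\gS(X)$, $X\in\cx^+$, is a weak isomorphism in degrees $\ge2$.

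Each $X\in\cx^+$ has $b^0_\bq(X)=b^1_\bq(X)=0$, by (F2). So at $\bq$ it is either rigid or critical. The critical members have no cohomology, by (F3). Every set which is rigid at $\bq$ lies in a member of $\cx^+$, by Lemma \ref{l:monotone}. So the noncritical members are exactly the elements of $\cx$. Finally, \eqref{e:main} follows from (F1).
\end{proof}

\section{The first $L^2$-Betti number of a building}\label{s:buildings}

The space $\wh K^{S-T}$ in \eqref{e:J} is the realization of $\{U\in\cs\mid U\not\subseteq T\}$, with one cone attached for each $Y\in\cy$. The map $U\mapsto U-T$ deformation retracts this realization onto $L_{S-T}$, and the base of each cone onto $L_{Y-T}$. Also, $\wh K$ is contractible. Hence $\cy$ is thin if and only if $H^k(J_T)=0$ for all $T\in\cs$ and $k\ge3$. The same holds for thinness over any field.

\begin{proposition}\label{p:thin}
If $\bq\ge\bone$, then $\cx^+$ is thin over every field.
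\end{proposition}

\begin{proof}
Take $\cy=\cx^+$ and an adapted family, and fix $T$. Since $q_w\ge1$, \eqref{e:p} gives $\sum_wp_T(w)^2<\infty$. By Fubini's theorem there are levels $t>t'$ such that $Z=Z^t_T$ and $Z'=Z^{t'}_T$ together contain all but finitely many simplices of $\wh\gS_T$.

Let $z\in J_T$ be a cocycle of degree $k\ge3$. By Lemma \ref{l:acyclic}, $z=\delta x$ on $Q_T$, and $x=\delta y_\ell$ on each $E_T(\ell)$. If $\ell\subseteq\ell'$, then $y_\ell-y_{\ell'}$ is a cocycle of positive degree on $E_T(\ell')$, hence a coboundary. Since $\ell^t_T\subseteq\ell^{t'}_T$, it follows that $\pi_T^*x$ has primitives on $Z$ and on $Z'$ whose difference is exact on $Z\cap Z'$. So $\pi_T^*x$ is exact on $Z\cup Z'$. Subtracting a coboundary, we get a finitely supported cochain $x'$ on $\wh\gS_T$ with $\delta x'=z$.

Now use alternation, as in \cite{d98}. We have $W_{S-T}\wh K\subseteq\wh\gS_T$, and simplices of positive dimension have finite stabilizers. So we can define
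\[
x''(\gs)=\sum_{u\in W_{S-T}}(-1)^{l(u)}x'(u\gs).
\]
This is $0$ if $T(\gs)\not\subseteq T$, so $x''\in J_T$. Alternation commutes with $\delta$ and fixes $z$. Hence $\delta x''=z$.
\end{proof}

\begin{theorem}\label{t:max}
If $W$ is infinite and $\bq\ge\bone$, then $b^1_\bq(\gS)$ is the maximum of
\[
\sum_{Y\in\cy}\frac1{W_Y(\bq)}-\frac1{W(\bq)}
\]
over all thin families $\cy$.
\end{theorem}

\begin{proof}
Suppose $\cy$ is thin. The second part of Lemma \ref{l:models} gives finitely supported solutions $\hat z_\gs$ of \eqref{e:homotopy} for $\dim\gs\ge3$. So $\wh\ch^k=0$ for $k\ge3$. Since $\bq\ge\bone$, no nonspherical set is subcritical. By \eqref{e:ses} and (F3), $\wh\ch^0=0$ and $\dim\wh\ch^1\le b^1_\bq(\gS)$. Taking Euler characteristics in \eqref{e:ses}, we get
\[
\sum_{Y\in\cy}\frac1{W_Y(\bq)}-\frac1{W(\bq)}=\dim\wh\ch^1-\dim\wh\ch^2\le b^1_\bq(\gS).
\]
By Theorem \ref{t:main}, equality holds for $\cx^+$, which is thin by Proposition \ref{p:thin}.
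\end{proof}

\section{Finding the rigid subsets}\label{s:recursion}

Let $\cx'(\bq)$ be the set of maximal elements among the \emph{proper} rigid subsets of $S$, and put
\[
\beta(\bq)=b^0_\bq(\gS)+\sum_{X\in\cx'(\bq)}\frac1{W_X(\bq)}-\frac1{W(\bq)} .
\]
By Theorem \ref{t:main}, $b^1_\bq(\gS)$ is $0$ if $S$ is rigid, and is $\beta(\bq)$ otherwise.

\begin{theorem}\label{t:rational}
For every Coxeter system, $b^0_\bq(\gS)$ and $b^1_\bq(\gS)$ are piecewise rational.
\end{theorem}

\begin{proof}
Each $\car_B$ is semialgebraic, being defined by the condition that $1/W_B(\gl\bq)>0$ for $0<\gl\le1$. This settles $b^0_\bq$. By induction on $|S|$, the set where a given proper subset is rigid is semialgebraic. So the parameter space is a finite union of connected semialgebraic sets on each of which $\beta$ is rational, continuous and of constant sign. On each of these sets the continuous function $b^1_\bq$ is identically $0$ or identically $\beta$.
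\end{proof}

It remains to decide whether $S$ is rigid, assuming that proper subsets have been dealt with. If $W$ is reducible, the K\"unneth formula does this. If $W$ is finite, $S$ is never rigid. The next two propositions cover the other cases.

\begin{proposition}
Suppose $W$ is irreducible, infinite and not affine. Scale $\bq$ so that $S$ is critical. Let $\gl_1$ be the least $\gl>1$ such that $\lim_{\mu\uparrow\gl}\beta(\mu\bq)=0$, or $\infty$ if there is none. Then $S$ is rigid at $\gl\bq$ if and only if $\gl\ge\gl_1$.
\end{proposition}

\begin{proof}
It suffices to show that $S$ is not rigid at $\gl\bq$ for some $\gl>1$. For then Lemma \ref{l:monotone} and (F2) show that $S$ is rigid exactly for $\gl\ge\gl'$, for some $\gl'\in(1,\infty]$. On $(1,\gl')$ we have $\beta=b^1>0$, and this tends to $0$ at $\gl'$ if $\gl'$ is finite. So $\gl'=\gl_1$.

By \cite[Section 4]{cf}, some $g\in W$ has a rank one axis in the CAT(0) space $\gS$. By \cite[Section 3 and Theorem 5.4]{bf}, there is $r$ such that any geodesic segment whose endpoints project to points of the axis more than $r$ apart passes within $r$ of both projections. Choose a wall $P$ strictly separating two points of the axis. The distance to $P$ is convex along the axis, so it tends to infinity at both ends. Since $P$ is convex, it has bounded projection. For large $n$, the wall $P'=g^nP$ is disjoint from $P$, and every wall meeting both passes within $r$ of the projection of $P$. So only finitely many walls meet both. After translating, assume $P$ is the wall of some $s\in S$.

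Let $\mathcal M$ be the set of walls meeting $P$. Let $\Gamma$ be the centralizer of $s$, and let $A\subseteq W$ be the set of chambers on the far side of $P'$. The group $\Gamma$ preserves $\mathcal M$, and every wall separating two elements of $\Gamma$ is in $\mathcal M$. A wall in $\mathcal M$ which separates two elements of $A$ meets $P'$. So there is a bound $N$ on the number of walls in $\mathcal M$ separating $1$ from any $y\in A$.

It follows that $q_{cy}\ge\kappa q_cq_y$ for $c\in\Gamma$ and $y\in A$, with $\kappa>0$ fixed. It also follows that $cy=c'y'$ implies $l(c^{-1}c')\le2N$. Therefore, at $\gl\bq$ with $\frac12\le\gl<1$,
\[
\vol(\Gamma)\vol(A)\le C\vol(W)\le C'\vol(A),
\]
with constants independent of $\gl$. (The second inequality comes from the reflection across $P'$.) Thus $\Gamma$ has finite volume at $\bq$. So does $Z=\{w\mid w^{-1}sw\in S\}$, which is a finite union of cosets $\Gamma w$.

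If $x\le w\in Z$, then no wall separates $xK$ from $P$. By (F4), $x^{-1}sx$ ranges over a finite set, and the normal forms of the elements of $Z$ are a regular language. So the volume of $Z$ at $\gl\bq$ is a rational power series in $\gl$ with nonnegative coefficients. It converges at $1$, hence at some $\gl>1$. At this $\gl$, the characteristic function of one side of $s$ has finite energy and does not lie in $\bR+L^2_{\gl\bq}$. So $S$ is not rigid there.
\end{proof}

Now suppose $W$ is irreducible and affine, acting on $\bR^n$ with finite Weyl group $W_0$. The parameters of the walls in a parallel class are periodic. So $\log q_w=\psi(x)+O(1)$ for $x$ in the alcove $w$, where $\psi(x)=\sum_\alpha m_\alpha|\alpha(x)|$. Here $\alpha$ runs over unit normals to the parallel classes, and $m_\alpha$ is the mean of $\log q$ per unit length. The function $\psi$ is $W_0$-invariant and is linear on each Weyl chamber. The set $S$ is supercritical exactly when $\psi$ is positive on some edge of the Weyl chamber.

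\begin{proposition}
Suppose $W$ is irreducible affine and $S$ is supercritical. Then $S$ is rigid if and only if $\psi$ is nonnegative on at least two edges of the Weyl chamber.
\end{proposition}

\begin{proof}
Suppose $\psi$ is positive on one edge and negative on the others. Let $O$ be the union of the Weyl chambers containing that edge. Weights decay exponentially along $\partial O$, while $O$ and its complement have infinite volume. So the characteristic function of $O$ lies in $\cd$ but not in $\bR+\ltwo$.

Suppose $\psi$ is positive on two edges. Let $O$ be the union of the $W_0$-translates of the face they span. This is the cone on a connected graph. Weights grow exponentially in any bounded neighborhood of $O$, so each $f\in\cd$ has a single limit at infinity there. Since $sO$ is a Euclidean translate of $O$, the limit of $h_sf$ is $0$. Hence $S$ is pinned, and so rigid. If $\psi$ vanishes on the second edge, apply this at $\gl\bq$ and let $\gl\downarrow1$, using (F2).
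\end{proof}

\section{Low dimensions}\label{s:low}

\begin{corollary}
Suppose $\dim\gS\le2$. Then $b^2_\bq(\gS)=\sum_{X\in\cx}1/W_X(\bq)$ for every $\bq$, and all the Betti numbers are piecewise rational. Moreover, $b^2_\bq(\gS)=0$ if and only if $1/W_B(\bq)\le0$ for every supercritical $B\subseteq S$.
\end{corollary}

\begin{proof}
A rigid set $X$ has $b^2_\bq(X)=1/W_X(\bq)$, so Theorems \ref{t:main} and \ref{t:rational} apply. If $b^2_\bq(\gS)=0$, then no $\gS(B)$ carries a nonzero square summable $2$-cycle. So $1/W_B(\bq)=-b^1_\bq(B)$ for supercritical $B$.
\end{proof}

\begin{corollary}\label{c:pseudo}
If $L$ is a closed, strongly connected pseudomanifold of dimension $d\ge2$, then $b^1_\bq(\gS)=0$ for all $\bq\ge\bone$.
\end{corollary}

\begin{proof}
No proper subcomplex of $L$ carries a nonzero mod $2$ $d$-cycle. So the fundamental class survives when proper subcomplexes are coned off. By Proposition \ref{p:thin}, $\cx^+=\{S\}$.
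\end{proof}

\begin{corollary}
Suppose $L$ is a generalized homology $(n-1)$-sphere over $\bR$, with $n\le4$. Then all the $b^k_\bq(\gS)$ are piecewise rational and are determined by \eqref{e:main}. They vanish for $k>n/2$ and $\bq\le\bone$.
\end{corollary}

\begin{proof}
Combine (F1), (F3) and Corollary \ref{c:pseudo} with the duality $b^k_\bq=b^{n-k}_{\bq^{-1}}$ of \cite[Proposition 14.1]{ddjo}.
\end{proof}

The last sentence of this corollary is \cite[Conjecture 14.7]{ddjo} for $n\le4$. The right-angled case is in \cite{ddjo}, further cases are in \cite{mog2}, and the case $\bq=\bone$ with $L$ a sphere is in \cite{os}.

\section{Failure of piecewise rationality}\label{s:failure}

In this section all groups are right-angled. For $T\in\cs$, put $H_T=\bigcap_{s\in T}\ltwo h_s$. Its dimension is $\prod_{s\in T}p_s$, where $p_s=q_s/(1+q_s)$. The chain complex of the cellulation by Coxeter cells is $\bigoplus_TH_T$, with signed inclusions as boundary maps \cite[Lemma 8.1]{ddjo}. We use the fact that a chain map which is a weak isomorphism in each degree preserves Betti numbers.

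\paragraph{Free products.}
The next lemma is a case of the principle that free random variables have the smallest possible kernels \cite{acsy}. The proof is a variant of Linnell's argument on trees \cite{lin}.

\begin{lemma}\label{l:free}
Suppose $m_{st}=\infty$ for all $s\ne t$. Let $(U_s)_{s\in S}$ be subspaces of a finite-dimensional Euclidean space $U$. Then the kernel of the sum map $\bigoplus H_s\otimes U_s\to\ltwo\otimes U$ has dimension
\[
\max_{U'\subseteq U}\Big(\sum_sp_s\dim(U_s\cap U')-\dim U'\Big).
\]
\end{lemma}

\begin{proof}
Counting dimensions shows that the kernel is at least this large. Let $U'$ be the span of the values $z_s(w)$ of all elements $z$ of the kernel. By \eqref{e:trace} and left invariance, it is spanned by the values $z_s(1)$. It suffices to show that the image of $\bigoplus H_s\otimes(U_s\cap U')$ is dense in $\ltwo\otimes U'$.

Let $f\in\ltwo\otimes U'$ be orthogonal to this image. Then $f(w)-f(ws)\perp U_s\cap U'$. For $z$ in the kernel, $q_wz_s(w)=-q_{ws}z_s(ws)$. So $(w,s)\mapsto q_w\langle f(w),z_s(w)\rangle$ is a summable, divergence-free flow on the Cayley tree. Such a flow is zero. Hence $f(1)=0$, and $f=0$ by left invariance.
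\end{proof}

The dimension count applies to any configuration of subspaces of relative dimensions $p_s$. So no such configuration has a smaller kernel than $(\ltwo;H_s)$.

\paragraph{A subcomplex of a product of trees.}
Let $W_0=W_1\times W_2$, where $W_1=\langle s_1,\dots,s_4\rangle$ and $W_2=\langle t_1,\dots,t_4\rangle$ are free products of groups of order $2$. Give $s_4$ the parameter $q<1$, give $t_4$ the parameter $q^{-1}$, and give the other generators the parameter $1$. Put $\eps=(1-q)/(1+q)$. Let $\cu$ be obtained from $\gS_{W_0}$ by deleting the open squares of types $\{s_i,t_i\}$, $1\le i\le4$. It has the form $\cu(W_0,Z)$.

\begin{proposition}\label{p:example}
If $n\ge2$ and $\frac1{n+1}\le\eps\le\frac1n$, then
\[
b^1_\bq(\cu)=b^2_\bq(\cu)=\tfrac14(1-n\eps)\big((n+1)\eps-1\big).
\]
\end{proposition}

\begin{proof}
We have $b^0_\bq(\cu)=0$. The Euler characteristic is $(1-\sum p_{s_i})(1-\sum p_{t_i})-\sum p_{s_i}p_{t_i}=0$. So it suffices to compute $b^2_\bq$.

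Work first over $W_1$, and write $H_i=H_{s_i}$. For distinct $i,j\le3$ the set $\{s_i,s_j\}$ is critical, so $H_i\oplus H_j\to\ltwo$ is a weak isomorphism. Let $E=\{(e_1,e_2)\in H_1\oplus H_2\mid e_1+e_2\in H_3\}$. The map $E\oplus E\to\ltwo$, $(e,\tilde e)\mapsto e_1+\tilde e_2$, is a weak isomorphism. It takes the two summands and the diagonal to dense subspaces of $H_1,H_2,H_3$. Let $A$ be the preimage of $H_4$, with projections $x,y\colon A\to E$. We may replace $(\ltwo;H_i)$ by this configuration in $E\oplus E$. Define $x',y'\colon A'\to E'$ in the same way for $W_2$. Then
\[
\dim E=\dim E'=\tfrac12,\qquad\dim A=\tfrac12(1-\eps),\qquad\dim A'=\tfrac12(1+\eps).
\]

The $1$-cycles of the first tree are now the tuples $(-e-xa,-e-ya,e,a)$, with $(e,a)\in E\oplus A$. The $2$-cycles of $\cu$ are the elements of the tensor product of the two cycle spaces whose four diagonal components vanish. So $b^2_\bq(\cu)=\dim\Ker\Phi$, where
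\[
\Phi=\begin{pmatrix}x\otimes1&1\otimes x'\\ y\otimes1&1\otimes y'\end{pmatrix}\colon(A\otimes E')\oplus(E\otimes A')\to(E\otimes E')^2 .
\]

For $m\ge1$, let $P_m$ be the complex $A^m\to E^{m-1}$, in degrees $0,1$, with components $ya_j-xa_{j+1}$. Let $P'_m$ be the complex $A'^m\to E'^{m+1}$, in degrees $-1,0$, given by the same formula with $a_0=a_{m+1}=0$. We claim that both differentials have maximal rank.

The kernel in $P_m$ is the space of sequences $(e_0,\dots,e_m)$ with all $(e_{j-1},e_j)\in A$. Equivalently, it is the solution space of the equations $v_j+v'_j=v''_j$ and $v_{j-1}+v'_j=a_j$, where $v_j,v'_j,v''_j,a_j$ lie in the four subspaces, in that order. For $P'_m$ one also requires $e_0=e_m=0$. So both kernels are of the kind in Lemma \ref{l:free}.

Compare with finite-dimensional configurations. For $E=\bR^r$ and $A=\{((0,a),(a,0))\mid a\in\bR^{r-1}\}$, the first kernel has dimension $\max(0,r-m)$. For $E'=\bR^r$ and $A'=\bR^{r+1}$, with $x',y'$ deleting the last and the first coordinate, the second has dimension $\max(0,m-r)$. Take the direct sum of the cases $r=n$ and $r=n+1$, and weight dimensions by $\frac12((n+1)\eps-1)$ and $\frac12(1-n\eps)$, respectively. This reproduces the dimensions of $E,A,E',A'$. The kernels then have dimensions $\frac12\max(0,1-m\eps)$ and $\frac12\max(0,m\eps-1)$. By Lemma \ref{l:free} these are upper bounds for our kernels, which proves the claim.

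By Beilinson's theorem \cite{bei}, the derived category of $\mathbf P^1\times\mathbf P^1$ is the homotopy category of bounded complexes of finite sums of the $\co(a,b)$, with $a,b\in\{-1,0\}$. In the first factor, send $\co(-1),\co$ to $A,E$ and the homogeneous coordinates to $x,y$. Do likewise in the second factor, and take tensor products. This gives an exact functor to the homotopy category of complexes of Hilbert modules. It takes $\co(-m,m')$ to $P_m\otimes P'_{m'}$.

The line bundle of degree $1$ on the diagonal is the cokernel of $\co(-1,0)\oplus\co(0,-1)\to\co^2$. So it is sent to $\Phi$, placed in degrees $-1,0$. It is also the cokernel of $\co(-n-1,n)\to\co(-n,n+1)$. Therefore $\Phi$ is homotopy equivalent to the cone of a map
\[
P_{n+1}\otimes P'_n\to P_n\otimes P'_{n+1}.
\]
By the claim, the source has cohomology only in degree $1$. The target has cohomology only in degree $-1$, of dimension $\frac12(1-n\eps)\cdot\frac12((n+1)\eps-1)$. This number is therefore $\dim\Ker\Phi$.
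\end{proof}

Thus infinitely many different rational functions are needed to describe $b^1_\bq(\cu)$ in any neighborhood of $\bq=\bone$.

\begin{theorem}\label{t:failure}
For each $k\ge2$ there is a right-angled Coxeter system for which $\bq\mapsto b^k_\bq(\gS)$ is not semialgebraic, and so is not piecewise rational. For $k=2$, thirteen generators suffice.
\end{theorem}

\begin{proof}
To the generating set $S_0$ of $W_0$ add generators $c,r_1,\dots,r_4$, all with parameter $Q$. Let $c$ commute with $S_0$, and let the $r_i$ commute with each other. Let $r_i$ commute with $s_i$ and with the $t_j$ for $j\ne i$. All other new labels are $\infty$.

The chain complex $\bigoplus_TH_T$ is a subcomplex of $C=\bigoplus_TH_{T\cap S_0}$, of codimension $O(1/Q)$. In $C$, the terms for which $T$ contains no $r_i$ form a contractible subcomplex, because $c$ commutes with $S_0$. The quotient is $\bigoplus_{T_0}H_{T_0}\otimes C_*(\Delta_{T_0})$, shifted up by one degree. Here $T_0$ runs over the spherical subsets of $S_0$, and $\Delta_{T_0}$ is the simplex spanned by the $r_i$ which commute with $T_0$. This simplex is empty exactly when $T_0=\{s_i,t_i\}$ for some $i$. So augmentation is a homotopy equivalence from the quotient to the induced chain complex of $\cu$, shifted up by one. Hence
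\[
\lim_{Q\to\infty}b^2_\bq(\gS)=b^1_\bq(\cu).
\]
A limit of a semialgebraic function in one of its variables is semialgebraic. But by Proposition \ref{p:example}, the right side has infinitely many isolated zeros as a function of $q$. This proves the case $k=2$.

Taking the product with an infinite dihedral group of parameter $2$ shifts the Betti numbers up by one degree and multiplies them by $\frac13$. This gives the cases $k>2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{acsy} O. Arizmendi, G. C\'ebron, R. Speicher and S. Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, Adv. Math. 443 (2024).

\bibitem{aos} G. Avramidi, B. Okun and K. Schreve, \emph{Reflections on branched covers}, arXiv:2610.02723.

\bibitem{bei} A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

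\bibitem{bf} M. Bestvina and K. Fujiwara, \emph{A characterization of higher rank symmetric spaces via bounded cohomology}, Geom. Funct. Anal. 19 (2009), 11--40.

\bibitem{bou} M. Bourdon, \emph{Cohomologie $\ell_p$ en degr\'es sup\'erieurs et dimension conforme}, Ann. Inst. Fourier 66 (2016), 1013--1043.

\bibitem{bk} M. Bourdon and B. Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn. 7 (2013), 39--107.

\bibitem{bh} B. Brink and R. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993), 179--190.

\bibitem{cf} P.-E. Caprace and K. Fujiwara, \emph{Rank one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. 19 (2010), 1296--1319.

\bibitem{cjt} K. Clinch, B. Jackson and S. Tanigawa, \emph{Abstract $3$-rigidity and bivariate $C^1_2$-splines II: combinatorial characterization}, Discrete Analysis (2022).

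\bibitem{d98} M.W. Davis, \emph{The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. 91 (1998), 297--314.

\bibitem{ddjo} M.W. Davis, J. Dymara, T. Januszkiewicz and B. Okun, \emph{Weighted $L^2$-cohomology of Coxeter groups}, Geom. Topol. 11 (2007), 47--138; arXiv:math/0402377.

\bibitem{do12} M.W. Davis and B. Okun, \emph{Cohomology computations for Artin groups, Bestvina--Brady groups, and graph products}, Groups Geom. Dyn. 6 (2012), 485--531.

\bibitem{dj} A. Dranishnikov and T. Januszkiewicz, \emph{Every Coxeter group acts amenably on a compact space}, Topology Proc. 24 (1999), 135--141.

\bibitem{dym} J. Dymara, \emph{Thin buildings}, Geom. Topol. 10 (2006), 667--694.

\bibitem{fls} S. Fisher, M. Linton and P. S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.

\bibitem{lin} P. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. 5 (1993), 561--576.

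\bibitem{mcc} M. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{mog1} W. Mogilski, \emph{The fattened Davis complex and weighted $L^2$-(co)homology of Coxeter groups}, arXiv:1502.07783.

\bibitem{mog2} W. Mogilski, \emph{The weighted Singer conjecture for Coxeter groups in dimensions three and four}, arXiv:1503.02518.

\bibitem{ms} W. Mogilski and K. Schreve, \emph{Coxeter groups, ruins, and weighted $L^2$-cohomology}, arXiv:1602.04515.

\bibitem{os} B. Okun and K. Schreve, \emph{The $L^2$-(co)homology of groups with hierarchies}, Algebr. Geom. Topol. 16 (2016), 2549--2569.

\bibitem{pt} J. Peterson and A. Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. 185 (2011), 561--592.

\end{thebibliography}

\end{document}
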